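\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=2.85cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}_Q}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\Hc}{\mathcal{H}^s_\infty}
\newcommand{\va}{\mathbf{a}}
\newcommand{\w}{W(\CCC,\la,\psi)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of a Jarn\'ik type theorem]{A short proof of the inhomogeneous Jarn\'ik type theorem for planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
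Badziahin, Harrap and Hussain proved the convergence half of the Hausdorff measure law for inhomogeneous dual approximation on non-degenerate planar curves. We give a short, self-contained proof of their theorem under the same hypotheses. It rests on one $3\times3$ determinant, the pigeonhole principle and repeated bisection of an interval, and it covers Lebesgue measure as well.
\end{abstract}

\maketitle

\section{Introduction}

Dual Diophantine approximation asks how close to an integer a linear form with integer coefficients can be at a given point. A theorem of Jarn\'ik type decides the Hausdorff measure of the set of well approximable points by the convergence or divergence of a series. When the points are confined to a curve the convergence half is delicate, because a form can have an almost double zero along the curve. This paper gives a simple way of dealing with such forms on planar curves.

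\subsection{Inhomogeneous dual approximation}

An \emph{approximating function} is a decreasing function $\psi:\NN\to\RR^+$ that tends to zero. Let $I$ be a compact interval, let $f\in C^{(2)}(I)$ and let $\CCC=\{(x,f(x)):x\in I\}$. An \emph{inhomogeneous function} is a real function $\la$ on $\CCC$, which we regard as a function of $x\in I$. For $\va=(a_1,a_2)$ put $|\va|=\max\{|a_1|,|a_2|\}$. We study the set
\[
\w:=\left\{x\in I:\begin{array}{l}
|a_2f(x)+a_1x+a_0+\la(x)|<\psi(|\va|)\\
\text{for infinitely many }(a_0,\va)\in\ZZ\times(\ZZ^2\setminus\{\mathbf 0\})
\end{array}\right\}.
\]
We write $\Hs$ for $s$-dimensional Hausdorff measure. As in \cite{BHH}, the curve $\CCC$ is called \emph{non-degenerate with respect to $\Hs$} if $\Hs(\{x\in I:f''(x)=0\})=0$.

\subsection{Diophantine approximation on planar curves}

\subsubsection{The homogeneous results}

Suppose first that $\la\equiv0$. Schmidt \cite{Sch} proved that $C^{(3)}$ planar curves with almost everywhere non-zero curvature are extremal, and R.~C.~Baker \cite{Baker} found the Hausdorff dimension of $W(\CCC,0,\psi)$ for power functions~$\psi$. The divergence half of the Hausdorff measure law is due to Beresnevich, Dickinson \& Velani \cite{BDV}. The convergence half was proved by Hussain \cite{Hus} for the parabola and by Huang \cite{Huang} for all non-degenerate curves. Huang's proof, which also allows a constant $\la$, depends on Huxley's bound \cite{Hux} for the number of rational points near a curve.

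\subsubsection{The inhomogeneous results}

For general $\la\in C^{(2)}(I)$, Badziahin \cite{Bad} determined the Hausdorff dimension and proved the following divergence statement. It was extended to manifolds by Badziahin, Beresnevich \& Velani \cite{BBV}, who also treated convergence for Lebesgue measure.

\begin{thm}[{Badziahin \cite[Theorem 1]{Bad}}]\label{div}
Let $\psi$ be an approximating function, let $s\in(0,1]$, and let $f,\la\in C^{(2)}(I)$ with $f''$ nowhere zero. If $\sum_{q\ge1}\psi(q)^sq^{2-s}=\infty$, then $\Hs(\w)=\Hs(I)$.
\end{thm}

The matching convergence statement for $s<1$ is the main theorem of Badziahin, Harrap \& Hussain \cite{BHH}. Their proof combines the methods of \cite{Huang} and \cite{Bad}. It shows that the forms which are small, together with their derivatives, on a short interval have coplanar coefficient vectors. It then counts, in separate cases, the planes and the lines that can occur. We know of no other proof for general $\la$. The later theorem of Hussain, Schleischitz \& Simmons \cite{HSS} on hypersurfaces of $\RR^n$ requires $n\ge3$.

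\subsection{Statements}

We prove the theorem of \cite{BHH} in the following form.

\begin{thm}[Badziahin--Harrap--Hussain]\label{main}
Let $\psi$ be an approximating function and let $s\in(0,1]$. Suppose that $f,\la\in C^{(2)}(I)$ and that $\CCC$ is non-degenerate with respect to~$\Hs$. Then
\[
\Hs(\w)=0\qquad\text{if}\qquad\sum_{q=1}^\infty\psi(q)^sq^{2-s}<\infty.
\]
\end{thm}

Applying Theorem~\ref{div} on the subintervals where $f''$ does not vanish gives the complete law. This is our only use of Theorem~\ref{div}.

\begin{cor}
With $\psi$, $s$, $\CCC$ and $\la$ as in Theorem~\ref{main}, the measure $\Hs(\w)$ is $0$ if $\sum_{q\ge1}\psi(q)^sq^{2-s}$ converges, and is $\Hs(I)$ otherwise.
\end{cor}

\begin{rem}
In \cite{BHH} the theorem is proved for $s<1$, and the case $s=1$ is quoted from \cite{BBV}. The argument below does not distinguish between them.
\end{rem}

Several ingredients of the proof are borrowed. The threshold that separates large from small derivatives, and the division of intervals into Good and Bad by the number of forms that are small on them, come from \cite{Bad,BHH}. Subtracting two forms that are small at the same point is the idea behind Sprind\v zuk's inessential domains \cite{Spr} and the inhomogeneous transference of Beresnevich \& Velani \cite{BV}. The determinant in Lemma~\ref{key} is the classical three-point argument going back to Jarn\'ik \cite{Jar}; it also underlies \cite{Hux} and the coplanarity step of \cite{Bad,BHH}. The sets in that lemma are of the kind studied by Bernik, Kleinbock \& Margulis \cite{BKM}.

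The simplification comes from two changes. First, we bound the measure of the set on which some homogeneous form is small, instead of counting such forms. For this one needs only well separated points, and any three forms attached to such points are linearly independent. Secondly, we use the same definition of a Bad interval at every dyadic scale, and stop bisecting once an interval is Good. As a result there are no planes or lines to count, and Huxley's theorem is not needed.

\section{Preliminaries}

The constants implied by $\ll$, $\gg$ and $\asymp$ depend at most on $f$, $\la$, $I$ and $s$. We write $|X|$ for the Lebesgue measure of $X\subset\RR$, and $\|y\|$ for the distance from $y$ to $\ZZ$.

\subsection{Hausdorff measure and content}

For $X\subset\RR$ and $0<\delta\le\infty$, let $\Hs_\delta(X)$ be the infimum of $\sum_i|J_i|^s$ over all countable covers of $X$ by intervals $J_i$ of length at most $\delta$. Then $\Hs(X)=\lim_{\delta\to0}\Hs_\delta(X)$. The \emph{content} $\Hc$ is countably subadditive. Also $\Hc(X)=0$ implies $\Hs(X)=0$, since a cover with $\sum_i|J_i|^s<\delta^s$ uses only intervals shorter than $\delta$. This gives the usual form of the Borel--Cantelli lemma:
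\begin{equation}\label{BC}
\sum_t\Hc(X_t)<\infty\quad\Longrightarrow\quad\Hs\Big(\limsup_{t\to\infty}X_t\Big)=0.
\end{equation}

\subsection{Auxiliary lemmas}

The first lemma is standard calculus; compare \cite{Pya}.

\begin{lem}\label{calc}
Let $J$ be a bounded interval, $h\in C^{(2)}(J)$, $K>0$ and $0<\eta\le1$.
\begin{enumerate}
\item[(i)] If $|h'|\asymp K$ on $J$, then $\{x\in J:\|h(x)\|<\eta\}$ is a union of $\ll1+K|J|$ intervals of length $\ll\eta/K$.
\item[(ii)] If $|h''|\gg K$ on $J$, then $\{x\in J:|h(x)|<\eta\}$ is a union of at most two intervals of length $\ll(\eta/K)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $h$ is monotonic and comes within $\eta$ of $\ll1+K|J|$ integers. Each of these gives one interval, of length $\ll\eta/K$ by the mean value theorem. In (ii), $J$ splits into at most two intervals on which $h$ is monotonic, so the set consists of at most two intervals. If it contains $[u-v,u+v]$, then $Kv^2\ll|h(u+v)-2h(u)+h(u-v)|<4\eta$.
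\end{proof}

The second lemma concerns homogeneous forms only.

\begin{lem}\label{key}
Suppose that $0<c_1\le f''\le c_2$ on $I$. For $R\ge2$ and $\ell>0$, let $Z(R,\ell)$ be the set of $x\in I$ for which some $G(x)=b_2f(x)+b_1x+b_0$ with $(b_0,b_1,b_2)\in\ZZ^3\setminus\{\mathbf 0\}$ satisfies
\begin{equation}\label{system}
|G(x)|\le R\ell^2,\qquad|G'(x)|\le R\ell,\qquad|b_2|\le R.
\end{equation}
Then $|Z(R,\ell)|\ll R\ell\log R$.
\end{lem}

\begin{proof}
The bound is trivial unless $R\ell<1$. In that case $b_2\ne0$ in \eqref{system}, because $b_2=0$ would force $b_1=0$ and then $b_0=0$. For $H\in\{1,2,4,\dots\}$ with $H\le R$, let $Z_H$ be the set of $x\in I$ for which \eqref{system} has a solution with $H\le|b_2|<2H$. There are $\ll\log R$ such $H$, so it is enough to show that $|Z_H|\ll R\ell$.

Put $\sigma=R\ell/H\ge\ell$. Fix $L\ge1$, depending only on $c_1$, such that $c_1u^2/2-u-1>1$ for all $u\ge L$. Let $x_1<\dots<x_n$ be a maximal set of points of $Z_H$ whose mutual distances are at least $L\sigma$. By maximality $|Z_H|\le2nL\sigma$, so our task is to prove that $n\ll H$.

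Let $G_j$ be a form showing that $x_j\in Z_H$, and let $g_j$ be $G_j$ divided by its coefficient~$b_2$. Then
\begin{equation}\label{normal}
|g_j(x_j)|\le\sigma\ell\le\sigma^2,\qquad|g_j'(x_j)|\le\sigma,\qquad g_j''=f''.
\end{equation}
For $i\ne j$ we have $u:=|x_i-x_j|/\sigma\ge L$, and Taylor's theorem at $x_j$ gives
\begin{equation}\label{lowest}
g_j(x_i)\ \ge\ \sigma^2\big(c_1u^2/2-u-1\big)\ >\ \sigma^2\ \ge\ g_i(x_i).
\end{equation}
It follows that \emph{any three of the $g_j$ are linearly independent}. Indeed, the coefficients of a non-trivial relation would sum to zero, as one sees by differentiating twice. The function $g_i$ with the coefficient of largest modulus would then be a convex combination of the other two, contrary to \eqref{lowest}.

Hence, for $1\le i\le n-2$, the coefficient vectors of $G_i,G_{i+1},G_{i+2}$ have a non-zero integer determinant $D$. The Wronskian of $1,x,f$ is $f''$, so the Wronskian of these three forms is $Df''$. Put $d=x_{i+2}-x_i\ge\sigma$. By \eqref{normal} and Taylor's theorem, each of the three forms satisfies
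\[
|G_j(x_i)|\ll Hd^2,\qquad|G_j'(x_i)|\ll Hd,\qquad|G_j''(x_i)|\ll H.
\]
Expanding the Wronskian at $x_i$ gives $c_1\le|Df''(x_i)|\ll H^3d^3$. Thus $x_{i+2}-x_i\gg1/H$ for every such $i$, and so $n\ll H$.
\end{proof}

\subsection{Further observations}

From now on the hypotheses of Theorem~\ref{main} hold and the series converges. Apart from an $\Hs$-null set, $I$ is a countable union of compact intervals of positive length on which $f''$ does not vanish, and we may treat these one at a time. Replacing $f$ by $-f$ does not change $\w$. So we may assume that
\[
0<c_1\le f''(x)\le c_2\qquad\text{for all }x\in I.
\]

The letter $Q$ will denote a sufficiently large power of $2$. Since $\psi$ decreases, we have $\psi(Q)^sQ^{3-s}\ll\sum_{Q/2<q\le Q}\psi(q)^sq^{2-s}$, and therefore
\begin{equation}\label{cond}
\sum_Q\psi(Q)^sQ^{3-s}<\infty.
\end{equation}
The terms of this series are eventually at most $1$. With $\rho:=Q^{-1/s}$ we thus have
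\begin{equation}\label{rho}
\rho^s=Q^{-1},\qquad\psi(Q)\le Q\rho^3\le Q\rho\le1.
\end{equation}

Let $\FF$ be the set of functions
\[
F(x)=a_2f(x)+a_1x+a_0+\la(x),\qquad(a_0,\va)\in\ZZ^3,\quad Q\le|\va|<2Q.
\]
Every $F\in\FF$ satisfies $|F'|\ll Q$ and $|F''|\ll Q$ on $I$. Moreover,
\begin{equation}\label{alt}
|F'|\asymp Q\ \text{ throughout }I\qquad\text{or}\qquad|F''|\asymp Q\ \text{ throughout }I.
\end{equation}
To see this, put $M=1+\max_I|f'|$. If $|a_2|\le Q/(2M)$, then $|a_1|\ge Q$ and so $|F'|\ge Q/2-|\la'|\gg Q$. Otherwise $|F''|\ge c_1Q/(2M)-|\la''|\gg Q$.

\section{Proof of Theorem~\ref{main}}

For $F\in\FF$ define
\begin{align*}
\Delta_1(F)&:=\{x\in I:|F(x)|<\psi(Q),\ |F'(x)|\ge Q\rho\},\\
\Delta_2(F)&:=\{x\in I:|F(x)|<\psi(Q),\ |F'(x)|<Q\rho\},
\end{align*}
and let $E_i(Q):=\bigcup_{F\in\FF}\Delta_i(F)$ for $i=1,2$. For given $x$ and $\va$, only finitely many $a_0$ satisfy the inequality defining $\w$. As $\psi$ decreases, every point of $\w$ therefore lies in $E_1(Q)\cup E_2(Q)$ for infinitely many $Q$. By \eqref{BC} and \eqref{cond}, the theorem follows from the two estimates
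\begin{align*}
\textbf{Case I:}&\qquad\Hc(E_1(Q))\ll\psi(Q)^sQ^{3-s},\\
\textbf{Case II:}&\qquad\Hc(E_2(Q))\ll Q^{-1/6}(\log Q)^2.
\end{align*}

\subsection{Establishing Case I}

Fix one of the $\ll Q^2$ pairs $\va$, and put $h(x)=a_2f(x)+a_1x+\la(x)$. The union of the sets $\Delta_1(F)$ over all $a_0$ is
\[
X=\{x\in I:\|h(x)\|<\psi(Q),\ |h'(x)|\ge Q\rho\},
\]
and it is enough to show that $\Hc(X)\ll\psi(Q)^sQ^{1-s}$. If $|h'|\asymp Q$ on $I$, this is Lemma~\ref{calc}(i) with $K=Q$.

Otherwise $|h''|\asymp Q$ on $I$, by \eqref{alt}. Let $K$ run over the numbers $2^kQ\rho$, $k=0,1,2,\dots$, that do not exceed $\max_I|h'|\ll Q$. The set where $K\le|h'|<2K$ consists of at most two intervals of length $\ll K/Q$. Applying Lemma~\ref{calc}(i) on each of them and summing two geometric series, we obtain
\[
\Hc(X)\ll\sum_K\Big(1+\frac{K^2}{Q}\Big)\Big(\frac{\psi(Q)}{K}\Big)^s\ll\psi(Q)^s\big((Q\rho)^{-s}+Q^{1-s}\big)=2\psi(Q)^sQ^{1-s}.
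\]

\subsection{Preliminaries for Case II}

If $\Delta_2(F)$ is non-empty, then $|F'|<1$ somewhere on $I$, so the second alternative in \eqref{alt} holds. Lemma~\ref{calc}(ii) and \eqref{rho} then give
\begin{equation}\label{single}
\Hc(\Delta_2(F))\ll\big(\psi(Q)/Q\big)^{s/2}\le\rho^{3s/2}=Q^{-3/2}.
\end{equation}

Bisecting $I$ repeatedly gives, at \emph{level} $k\ge0$, a family of $2^k$ closed intervals of length $2^{-k}|I|$. We keep only the levels at which this length is at least $\rho$. There are $\ll\log Q$ of them, and the intervals of the last level are shorter than $2\rho$.

Put $m=\lceil Q^{1/6}\rceil$. Call an interval $J$ of any level \emph{Bad} if it meets $\Delta_2(F)$ for more than $m^3$ functions $F\in\FF$, and \emph{Good} otherwise.

\begin{lem}\label{bad}
Each level contains $\ll Q^{5/6}\log Q$ Bad intervals.
\end{lem}

\begin{proof}
Let $\ell\ge\rho$ be the length of the intervals of the level. Let $J$ be a Bad one, and fix any $x\in J$. If $y\in J\cap\Delta_2(F)$, then $|F(y)|<Q\rho^3\le Q\ell^2$ and $|F'(y)|<Q\ell$. Since $|F''|\ll Q$ and $|x-y|\le\ell$, Taylor's theorem shows that
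\[
\big(F(x)/\ell^2,\ F'(x)/\ell,\ a_2\big)\in[-CQ,CQ]^3,
\]
where $C\ge2$ depends only on $f$ and $\la$. Cut this cube into $m^3$ cubes of side $R:=2CQ/m\asymp Q^{5/6}$. Since $J$ is Bad, two distinct functions $F$ give points in the same small cube. In their difference $\la$ cancels, leaving a non-zero integer form $G$ that satisfies \eqref{system} at $x$.

Thus every Bad interval of the level is contained in $Z(R,\ell)$. These intervals have disjoint interiors, so by Lemma~\ref{key} their number is at most $|Z(R,\ell)|/\ell\ll R\log R$.
\end{proof}

\subsection{Establishing Case II}

Let $\mathcal B$ be the family of Bad intervals of the last level. Let $\mathcal G$ be the family of those Good intervals that are either $I$ itself or a half of a Bad interval. Together these families cover $I$. Indeed, given $x\in I$, take a nested chain of intervals containing $x$, one from each level. If all of them are Bad, the last is in $\mathcal B$. If not, the first Good one is in $\mathcal G$.

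By Lemma~\ref{bad},
\[
\#\mathcal B\ll Q^{5/6}\log Q\qquad\text{and}\qquad\#\mathcal G\ll Q^{5/6}(\log Q)^2.
\]
Each $J\in\mathcal B$ has $|J|^s\le(2\rho)^s\ll Q^{-1}$. Each $J\in\mathcal G$ meets $\Delta_2(F)$ for at most $m^3\ll Q^{1/2}$ functions $F$, so \eqref{single} gives $\Hc(E_2(Q)\cap J)\ll Q^{1/2}Q^{-3/2}=Q^{-1}$. Hence
\[
\Hc(E_2(Q))\ll(\#\mathcal B+\#\mathcal G)\,Q^{-1}\ll Q^{-1/6}(\log Q)^2.
\]
This establishes Case II, and with it Theorem~\ref{main}. \qed

\end{document}
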